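\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\SOL}{\mathrm{SOL}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\cube}{\{0,1\}^{\ell}}

\title[The size of the missing axiom]
{How large must the missing axiom of matroid theory be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mayhew, Newman, and Whittle conjectured that matroid representability
has no finite axiomatization in monadic second-order logic with rank
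and cardinality. We determine, up to a polylogarithmic factor, how much
quantification an axiom needs. Allow arbitrary built-in predicates, and
allow quantifiers over relations of any arity that have at most
$\beta(n)$ tuples, where $n$ is the size of the ground set.
Representability cannot be axiomatized when
$\beta(n)=n^{3}/\log^{14}n$, and it can be when $\beta(n)=n^{3}$.
The underlying result is that the smallest Boolean circuits of depth
$d$ that recognize representability have size $2^{n^{3-o(1)}}$ whenever
$2\leq d\leq n^{o(1)}$. For representability over an arbitrary infinite
field we exclude $\beta(n)=n^{2-\varepsilon}$.
\end{abstract}

\maketitle

\section{Introduction}

Whitney \cite{Whi35} asked for a characterization of the matroids that
come from matrices. Whether an additional axiom can do this depends on
the language in which the axiom is written. Mayhew, Newman, and Whittle
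\cite{MNW14} proposed a monadic second-order language, MSOL, in which
one may quantify over elements and subsets of the ground set, and may
add and compare ranks and cardinalities. For a set of fields $\cF$, let
$M(\cF)$ be the class of matroids representable over some member of
$\cF$. Their main theorem says that if $\cF$ contains an infinite
field, then $M(\cF)$ is not finitely axiomatizable in \emph{$M$-logic}.
This is the fragment of MSOL in which one block of like set quantifiers
is followed by one block of like element quantifiers. They conjectured
that the theorem remains true for all of MSOL.

We answer a quantitative form of this question. A subset of an
$n$-element ground set carries $n$ bits of information. How much must
each variable be allowed to carry before representability can be
expressed? In Section~\ref{logic} we define a language $\SOL[\beta]$
that extends MSOL in two ways. It has quantifiers over relations of
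every arity, ranging over the relations with at most $\beta(n)$ tuples.
It also has arbitrary built-in predicates, which supply a linear order
and any arithmetic on ranks and cardinalities, computable or not.
There is no constraint on the pattern of quantifiers. Our main result
locates the threshold at $n^{3-o(1)}$. Logarithms are to base two.

\begin{theorem}\label{main}
Let $\cF$ be a set of fields. Assume that, for some prime $p$, every
finite field of characteristic $p$ embeds in a member of $\cF$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\beta(n)=O(n^{3}/\log^{14}n)$, then $M(\cF)$ is not finitely
axiomatizable in $\SOL[\beta]$.
\item $M(\cF)$ is finitely axiomatizable in $\SOL[n^{3}]$.
\end{enumerate}
\end{theorem}

The theorem applies to the class of all representable matroids, and to
representability over any algebraically closed field of positive
characteristic. Part (ii) is an easy consequence of Nelson's bound on
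the number of representable matroids \cite{Nel18}. Its axiom is not a
natural one, since it consults a built-in list. Its purpose is to show
that the exponent in (i) is best possible. For other fields we obtain a
smaller exponent.

\begin{theorem}\label{general}
Let $\cF$ be a set of fields that contains an infinite field, or
contains arbitrarily large finite fields. If
$\beta(n)=O(n^{2-\varepsilon})$ for some $\varepsilon>0$, then $M(\cF)$
is not finitely axiomatizable in $\SOL[\beta]$.
\end{theorem}

As MSOL is contained in every $\SOL[\beta]$, this implies the main
theorem of \cite{MNW14}, along with Conjecture~1.2 and the concluding
conjecture of that paper.

Both theorems come from lower bounds for Boolean circuits. (The word
`circuit' never has its matroid meaning in this article.) A \emph{rank
circuit} is a circuit with AND and OR gates of unbounded fan-in, whose
inputs are the statements $r(X)=j$.

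\begin{theorem}\label{circuits}
There is an absolute constant $\kappa>0$ with the following property.
Let $\cF$ be as in Theorem~\textup{\ref{main}}, let $n$ be sufficiently
large, and let $1\leq d\leq n^{1/4}$. Every rank circuit of depth $d$
that decides membership in $M(\cF)$ for matroids on $n$ elements has
size at least
\[
2^{\kappa n^{3}/(d^{7}\log^{12}n)}.
\]
There is such a circuit with depth two and size at most $2^{n^{3}/4+1}$.
\end{theorem}

Because the depth is allowed to grow, we can also exclude axioms that
become longer as the matroid becomes larger.

\begin{corollary}\label{growing}
Let $\cF$ be as in Theorem~\textup{\ref{main}}, and let $n$ be
sufficiently large. Consider a sentence that quantifies over elements,
sets, and binary relations, with arbitrary built-in predicates. If it
characterizes the $n$-element members of $M(\cF)$, then it has more
than $n^{1/9}$ symbols.
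\end{corollary}

We now compare these statements with earlier work. V\'{a}mos
\cite{Vam78} proved a non-axiomatizability theorem for a first-order
language and possibly infinite structures. As explained in
\cite{MNW14}, it does not settle the question for finite matroids.
In a sequel \cite{MNW18}, Mayhew, Newman, and Whittle allowed arbitrary
quantification over sets, but replaced rank and cardinality by an
independence predicate. They note that the results of their two papers
are independent of each other. Funk, Matthews, and Mayhew \cite{FMM25}
showed that representability remains undefinable when one can also test
the cardinality of a set modulo a fixed integer. All three monadic
languages are contained in $\SOL[\beta]$. The arguments of
\cite{MNW18,FMM25} rely on the fact that a monadic sentence can pass
only a bounded amount of information across a small separation. This
fails once cardinalities can be compared, or relations quantified.

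Our strategy is different. To each subset $Z$ of the cube $\cube$ we
attach a matroid $M_{Z}$, whose rank function depends on $Z$ in a very
simple way (Section~\ref{programs}). The matroid is representable if
$Z$ is the zero set of a small algebraic branching program. Next we
show that a shallow circuit becomes constant when most of its variables
are fixed by suitable hash functions (Section~\ref{restrictions}). We
then build hash functions that can be evaluated by small programs
(Section~\ref{hashing}). Hence there is a set $Z$ such that $M_{Z}$ is
representable, and the circuit ignores a great many ways of enlarging
$Z$. By counting, one of them gives a non-representable matroid.

The use of pseudorandom restrictions to defeat a test for
compressibility is not new: see Goldreich and Wigderson \cite{GW14},
Chen et al.\ \cite{CHO19}, and Loff et al.\ \cite{LSTU26}. It rests on
derandomized forms, such as that of Trevisan and Xue \cite{TX13}, of
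H{\aa}stad's switching lemma \cite{Has86}. Our difficulty is that a
representable matroid holds only $O(n^{3})$ bits of information. To
reach the exponent three, the restriction must use little more
randomness than the logarithm of the size of the circuit, and almost
all the capacity of the matroid must be available to store it.

\section{A second-order language for matroids}
\label{logic}

In this section we define $\SOL[\beta]$ and translate its sentences
into circuits. We follow Oxley \cite{Oxl11} for matroid terminology.
Ground sets are identified with $[n]=\{1,\ldots,n\}$.

\subsection{Sentences}
Recall that MSOL has variables for elements and for sets. Set terms are
built from set variables, singletons, $\emptyset$, and the ground set
by Boolean operations. Integer terms are sums of constants and of
expressions $|X|$ and $r(X)$, where $X$ is a set term. Atomic formulas
use $=$, $\in$, $\subseteq$, and $\leq$, and formulas are built from
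these with connectives and quantifiers. We make two additions.
\begin{enumerate}[label=(\arabic*)]
\item For each $a\geq 2$ there are \emph{relation variables} $R$ of
arity $a$, with atomic formulas $R(x_{1},\ldots,x_{a})$. They may be
quantified, and they range over the subsets of $[n]^{a}$ of size at
most $\beta(n)$.
\item There are \emph{built-in predicates}. Each takes a fixed finite
list of arguments, which may be element variables, set terms, relation
variables, or integer terms. Its meaning is specified by listing, for
each $n$ and in any way at all, the tuples of values for which it is
true. This list does not depend on the matroid.
\end{enumerate}
The resulting language is $\SOL[\beta]$. A class of matroids is
\emph{finitely axiomatizable} if there is a finite set of sentences
such that, for every $n$, a matroid on $[n]$ belongs to the class
exactly when it satisfies all of them. By taking a conjunction, we may
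assume that there is just one sentence.

\subsection{Circuits}
A \emph{circuit} is an acyclic network of inputs, AND gates, and OR
gates, with one output. Fan-in is unbounded, and any wire may be
negated. An empty gate is a constant. The \emph{size} is the number of
inputs and gates, and the \emph{depth} is the greatest number of gates
on a directed path. A \emph{rank circuit} on $[n]$ has inputs among the
statements $r(X)=j$, where $X\subseteq[n]$ and $0\leq j\leq n$. Thus it
accepts or rejects each matroid on $[n]$. The next translation is
standard (compare \cite{FSS84}).

\begin{proposition}\label{translate}
Consider a sentence with $\lambda$ symbols, in which each variable has
at most $V$ possible values when the ground set is $[n]$. The matroids
on $[n]$ that satisfy it are those accepted by a rank circuit of depth
at most $\lambda+2$ and size at most
$(n+1)2^{n}+2\lambda((n+1)V)^{\lambda}$.
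\end{proposition}

\begin{proof}
We make a gate for each subformula and each assignment to its free
variables. Under such an assignment, an atomic formula is a function of
the ranks of at most $\lambda$ fixed sets. It is therefore an OR of at
most $(n+1)^{\lambda}$ ANDs of inputs. Connectives and quantifiers
become single gates or negated wires.
\end{proof}

A relation of arity $a$ has at most $(n^{a}+1)^{\beta(n)}$ possible
values. So a fixed sentence of $\SOL[\beta]$ yields circuits of bounded
depth and size $2^{O(n+\beta(n)\log n)}$.

\section{An axiom for representability}
\label{upper}

The following count is used in both our upper and our lower bounds.

\begin{theorem}[Nelson {\cite[Theorem~1.1]{Nel18}}]\label{nelson}
If $n\geq 12$, then at most $2^{n^{3}/4}$ matroids on $[n]$ are
representable over some field.
\end{theorem}

\begin{proposition}\label{axiom}
Let $\cF$ be any set of fields. Then $M(\cF)$ is finitely axiomatizable
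in $\SOL[n^{3}]$. For $n\geq 12$, its members on $[n]$ are recognized
by a rank circuit of depth two and size at most $2^{n^{3}/4+1}$.
\end{proposition}

\begin{proof}
There is a constant $a$ such that $M(\cF)$ has at most $2^{an^{3}}$
members on $[n]$, for every $n$. Give these members distinct names,
each name being a list of $a$ ternary relations. Let the built-in
predicate $P(R_{1},\ldots,R_{a},X,j)$ say that $(R_{1},\ldots,R_{a})$
names a member in which $X$ has rank $j$. The axiom is
\[
\exists R_{1}\cdots\exists R_{a}\,\forall X\
P(R_{1},\ldots,R_{a},X,r(X)).
\]
The circuit is the OR, over all members, of an AND that lists the rank
of every set in that member.
\end{proof}

\section{Program matroids}
\label{programs}

Fix integers $\ell\geq 1$ and $c\geq 2$, and let $L=\{0,1,\ldots,\ell\}$.
For $x\in\cube$ we put $x_{0}=1$.

A \emph{program} over a field $\bK$ is an acyclic digraph whose arcs
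have weights in $\bK$ and whose vertices have \emph{labels} in $L$.
Parallel arcs are allowed. There is a designated source with no
entering arcs, and a different designated sink with no leaving arcs.
Both have label $0$. The \emph{weight} of a path at $x\in\cube$ is the
product of its arc weights, multiplied by $x_{i}$ for each of its
vertices with label $i$. The \emph{value}, $P(x)$, of the program is
the total weight of the paths from source to sink. Its \emph{zero set}
is $\{x\in\cube: P(x)=0\}$, and its \emph{load} is the greatest number
of vertices that share a label.

We obtain a program for a product $PP'$ by identifying the sink of one
program with the source of the other. We obtain $1-P$ by negating the
weights of the arcs that leave the source, and adding an arc of weight
$1$ from source to sink.

Let $\overline{L}=\{\bar{\imath}: i\in L\}$ be a disjoint copy of $L$.
For $T\subseteq L\cup\overline{L}$, let $\mu(T)$ be the number of pairs
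$\{i,\bar{\imath}\}$ that $T$ misses, and let $\delta(T)$ be the number
that it contains. Define
\[
f(T)=5c(\ell+1-\mu(T))+3c\min\{\mu(T),\delta(T)\}.
\]
For $x\in\cube$, let $T_{x}=\{i:x_{i}=1\}\cup\{\bar{\imath}:x_{i}=0\}$.
Given $Z\subseteq\cube$, let $f_{Z}(T)=f(T)-1$ if $T=T_{x}$ for some
$x\in Z$, and let $f_{Z}(T)=f(T)$ otherwise. Note that $f_{Z}$ records
nothing about $Z$ other than its individual members. The point of the
next lemma is that the inner workings of a program can be hidden in
this way.

\begin{lemma}\label{subspaces}
Let $\bK$ be a field that is sufficiently large in terms of $\ell$ and
$c$. Let $Z$ be the zero set of a program over $\bK$ with load at most
$c$. Then there are subspaces $V_{e}$, for $e\in L\cup\overline{L}$, of
a vector space over $\bK$, such that $\dim\sum_{e\in T}V_{e}=f_{Z}(T)$
for every $T$.
\end{lemma}

\begin{proof}
We first turn the program into a determinant, following Valiant
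\cite{Val79}. Identify the source and sink as one vertex, $o$, and add
isolated vertices until each label occurs exactly $c$ times. Let $W$ be
the weighted adjacency matrix. Let $G=D-W$, where $D$ is the identity
matrix with its $(o,o)$ entry changed to zero. For $I,J\subseteq L$,
write $G[I,J]$ for the submatrix with row labels in $I$ and column
labels in $J$.

If we delete the row and column of $o$ from $G[I,I]$ (when they are
present), we are left with $\mathrm{Id}-W'$, where $W'$ is nilpotent.
This has inverse $\sum_{j\geq 0}(W')^{j}$. If $0\in I$, its Schur
complement in $G[I,I]$ is therefore $-P(x)$, where $x$ is the
characteristic vector of $I-\{0\}$. Thus $G[I,I]$ has corank one if
$0\in I$ and $x\in Z$, and is otherwise non-singular. In particular,
\begin{equation}\label{corank}
\rk G[I,J]\geq c|I\cap J|-1\quad\text{for all } I,J\subseteq L.
\end{equation}

Now let
\[
\widehat{G}=
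\begin{pmatrix}
\mathrm{Id}&A_{1}&A_{2}\\ 0&G&A_{3}\\ 0&0&\mathrm{Id}
\end{pmatrix},
\]
where each identity block has $2c$ indices of each label, and the
entries of $A_{1}$, $A_{2}$, and $A_{3}$ are independent
indeterminates. Let $V_{i}$ be spanned by the $5c$ columns of
$\widehat{G}$ with label $i$, and let $V_{\bar{\imath}}$ be spanned by
the $5c$ standard basis vectors with label $i$. Given $T$, put
$I=\{i:\bar{\imath}\notin T\}$ and $J=T\cap L$. Then $\mu=\mu(T)$ equals
$|I-J|$, while $\delta=\delta(T)$ equals $|J-I|$, and
\begin{equation}\label{dimension}
\dim\sum_{e\in T}V_{e}=5c(\ell+1-|I|)+\rk\widehat{G}[I,J].
\end{equation}

In $\widehat{G}[I,J]$, a column of the first block is a unit vector if
its label is in $I$, and is otherwise zero. A row of the third block is
a unit vector if its label is in $J$, and is otherwise zero. The unit
vectors contribute $4c|I\cap J|$ to the rank. After we eliminate them
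and discard the zero vectors, what remains is $G[I,J]$, bordered by
$2c\mu$ rows and $2c\delta$ columns of indeterminates. A generic row or
column raises the rank whenever this is possible, so the bordered
matrix has rank
\[
\min\bigl\{c|I\cap J|+3c\mu,\ \ c|I\cap J|+3c\delta,\ \
\rk G[I,J]+2c(\mu+\delta)\bigr\}.
\]
If $I=J$, this is $\rk G[I,I]$. If $I\neq J$, then
$2(\mu+\delta)\geq 3\min\{\mu,\delta\}+1$, so by \eqref{corank} it is
$c|I\cap J|+3c\min\{\mu,\delta\}$. In both cases \eqref{dimension}
equals $f_{Z}(T)$.

Each of these ranks is witnessed by a non-zero minor. The product of
the witnesses has degree bounded in terms of $\ell$ and $c$, so we can
give the indeterminates values in $\bK$ without changing any of the
ranks.
\end{proof}

\begin{proposition}\label{polymatroid}
For every $Z\subseteq\cube$, the function $f_{Z}$ is increasing and
submodular, with $f_{Z}(\emptyset)=0$ and $f_{Z}(\{e\})=5c$ for all $e$.
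\end{proposition}

\begin{proof}
The values on the empty set and singletons are immediate. The function
$f=f_{\emptyset}$ is increasing and submodular, by
Lemma~\ref{subspaces} applied to a program with constant value $1$. It
suffices to check the inequalities $f_{Z}(T\cup e)\geq f_{Z}(T)$ and
\[
f_{Z}(T\cup e)+f_{Z}(T\cup e')\geq f_{Z}(T)+f_{Z}(T\cup\{e,e'\})
\]
for distinct $e,e'\notin T$. These could fail only if a set on the left
has the form $T_{x}$, so assume that $T\cup e=T_{x}$. Put
$F=5c(\ell+1)$. Then $f(T)=F-5c$, while
$f(T\cup e)=f(T\cup\{e,e'\})=F$ and $f(T\cup e')\geq F-2c$. Both
inequalities hold for $f$ with slack at least $3c$, so they hold for
$f_{Z}$.
\end{proof}

Let $n\geq 10c(\ell+1)$. Choose disjoint subsets $E_{e}\subseteq[n]$ of
size $5c$, for $e\in L\cup\overline{L}$. Write $E_{T}$ for
$\bigcup_{e\in T}E_{e}$, and $E$ for the union of all these sets. By
Proposition~\ref{polymatroid} and a standard construction
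(\cite{Hel74}; see also \cite[Section~11.1]{Oxl11}), the formula
\begin{equation}\label{rank}
r_{Z}(X)=\min_{T\subseteq L\cup\overline{L}}
\bigl(f_{Z}(T)+|(X\cap E)-E_{T}|\bigr)
\end{equation}
defines the rank function of a matroid on $[n]$, and
$r_{Z}(E_{T})=f_{Z}(T)$. We call this matroid $M_{Z}$. Distinct sets
$Z$ give distinct matroids.

\begin{proposition}\label{representable}
Let $\bK$ be sufficiently large in terms of $\ell$ and $c$. If $Z$ is
the zero set of a program over $\bK$ with load at most $c$, then
$M_{Z}$ is $\bK$-representable.
\end{proposition}

\begin{proof}
Take the subspaces of Lemma~\ref{subspaces}. We assign a vector in
$V_{e}$ to each element of $E_{e}$, and zero to each element outside
$E$. By Rado's theorem \cite[Section~11.2]{Oxl11}, the greatest rank
that such an assignment can give to a set $X$ is \eqref{rank}. It is
attained wherever a certain non-zero minor does not vanish. As in
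Lemma~\ref{subspaces}, one assignment attains it for all
$X\subseteq E$.
\end{proof}

\begin{proposition}\label{pullback}
Let $C$ be a rank circuit on $[n]$ with depth $d$ and size $S$, and let
$\Omega\subseteq\cube$. There is a circuit with depth at most $d+1$ and
at most $S$ gates which, given the characteristic vector of a set
$Z\subseteq\Omega$, decides whether $C$ accepts $M_{Z}$.
\end{proposition}

\begin{proof}
Fix $X$. We have $r_{Z}(X)=r_{\emptyset}(X)-1$ if the minimum defining
$r_{\emptyset}(X)$ is attained at $T_{x}$ for some $x\in Z$. Otherwise
$r_{Z}(X)=r_{\emptyset}(X)$. So each input of $C$ can be replaced by a
single, possibly empty or negated, OR gate.
\end{proof}

\section{Restrictions}
\label{restrictions}

Throughout this section, $k\geq 4$ is an integer, $q\geq k^{50}$ is a
prime power, and $b=\log q$. We regard the members of a finite set
$\Omega$ as Boolean variables. A random function $h:\Omega\to\GF(q)$ is
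\emph{$k$-wise independent} if its values at any $k$ or fewer distinct
points are independent and uniform. Two independent functions $h$ and
$h'$ of this kind define a \emph{restriction}
\[
\rho(x)=
\begin{cases}
1&\text{if } h(x)=1,\\
*&\text{if } h(x)=h'(x)=0,\\
0&\text{otherwise.}
\end{cases}
\]
Starred variables are left unassigned. A variable is set to $1$ with
probability $1/q$, starred with probability $1/q^{2}$, and set to $0$
with probability at least $1/2$.

A \emph{term} is a set of literals on distinct variables, read as a
conjunction. We say that $\rho$ \emph{satisfies} it if $\rho$ makes all
its literals true. A \emph{DNF of width $u$} is a disjunction of terms
with at most $u$ literals each. If the term $T$ has $\pos(T)$ positive
literals, then we put
\[
\omega(T)=q^{-\pos(T)-|T|/4}.
\]
Notice that $\omega$ is multiplicative over disjoint unions.

Our first lemma is a form of the spread lemma \cite{ALWZ21} under
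bounded independence. For monotone terms, results of this kind are due
to Sheshadri \cite{She26} and to Cavalar et al.\ \cite{CFMSY26}. We
prove the version that we need.

\begin{lemma}\label{spread}
Let $1\leq u\leq k/4$. Consider a probability distribution on terms $T$
of size at most $u$, and write $\nu(C)=\Pr[C\subseteq T]$. Assume that
$\nu(C)\leq\omega(C)$ for every term $C$. Then, with probability at
least $1-uq^{-k/32}$, the restriction $\rho$ satisfies a term in the
support of the distribution.
\end{lemma}

\begin{proof}
For a literal $z$, let $\chi_{z}$ indicate that $\rho$ makes $z$ true,
and put $\xi_{z}=\chi_{z}/\Ex\chi_{z}-1$. Then $\Ex\xi_{z}=0$. If $z$
is negative then $|\xi_{z}|\leq 1$, and if $z$ is positive then
$\Ex|\xi_{z}|^{a}\leq 2q^{a-1}$ for all $a\geq 1$. The average of
$\prod_{z\in T}(1+\xi_{z})$ over $T$ is $1+\Phi_{1}+\cdots+\Phi_{u}$,
where
\[
\Phi_{i}=\sum_{|C|=i}\nu(C)\prod_{z\in C}\xi_{z}.
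\]
If no term in the support is satisfied, then this average is zero, so
$|\Phi_{i}|\geq 1/u$ for some $i$.

Fix $i$, and let $e$ be the largest even integer with $ei\leq k$. Then
$ei\geq k/2$. Expand $\Ex\Phi_{i}^{e}$ as a sum over sequences
$C_{1},\ldots,C_{e}$. Each sequence involves at most $k$ variables, so
its expectation factorizes over them. Let $O_{j}$ be the set of
literals in $C_{j}$ whose variables occur in
$C_{1},\ldots,C_{j-1}$. A sequence contributes zero unless each of its
variables occurs at least twice, and in that case
$\sum_{j}|O_{j}|\geq ei/2$. If a variable has $a\geq 1$ positive
occurrences, then at least $a-1$ of them lie in the sets $O_{j}$. Hence
the sequence contributes at most
\[
2^{ei}\prod_{j=1}^{e}\nu(C_{j})q^{\pos(O_{j})}
\leq 2^{ei}q^{-ei/8}\prod_{j=1}^{e}\frac{\nu(C_{j})}{\omega(O_{j})}.
\]
Given $C_{1},\ldots,C_{j-1}$, there are at most $(3k)^{i}$ choices for
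$O_{j}$. For each choice $O$, the sum of $\nu(C)$ over the terms
$C\supseteq O$ of size $i$ is at most
$u^{i}\nu(O)\leq u^{i}\omega(O)$. Therefore
$\Ex\Phi_{i}^{e}\leq(6kuq^{-1/8})^{ei}$. Since
$6ku^{2}\leq k^{3}\leq q^{1/16}$, Markov's inequality gives
\[
\Pr[|\Phi_{i}|\geq 1/u]\leq(6ku^{2}q^{-1/8})^{ei}\leq q^{-k/32}.
\]
We finish by summing over $i$.
\end{proof}

The next lemma halves the width of a DNF. Its proof starts by replacing
sunflower-like families of terms with their cores, in the manner of
\cite{Ros14,GMR13}.

\begin{lemma}\label{halving}
Let $u$ and $t$ be positive integers with $u\leq k/4$ and $t+u\leq k$.
Let $F$ be a DNF of width $u$ on $\Omega$. With probability at least
\[
1-q^{-t/8}-u(2|\Omega|+1)^{u}q^{-k/32},
\]
there is a set $R$ of fewer than $t$ starred variables such that, after
we apply $\rho$ and then any assignment to $R$, the function $F$ is
computed by a DNF of width $\lfloor u/2\rfloor$.
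\end{lemma}

\begin{proof}
We regard $F$ as a family of terms, and may assume it is an antichain
under inclusion. For any term $C$, let
\[
W(C)=\sum_{T\in F,\ T\supsetneq C}\omega(T-C).
\]
While there is a term with $W(C)\geq 1$, we choose a maximal such $C$,
and replace all the members of $F$ that contain it by $C$ itself. The
family remains an antichain. From then on it always has a member
contained in $C$, so $C$ is never chosen again. Thus the process ends
within $(2|\Omega|+1)^{u}$ steps. It does not depend on $\rho$.

Consider one step. For each member $T\supsetneq C$, give $T-C$ the
probability $\omega(T-C)/W(C)$. Let $C'$ be a non-empty subset of one
of these terms. The probability of containing $C'$ is
$\omega(C')/W(C)$ if $C\cup C'$ is in $F$, and is otherwise
$\omega(C')W(C\cup C')/W(C)$. By the maximality of $C$, it is at most
$\omega(C')$. So Lemma~\ref{spread} applies. If $\rho$ satisfies one of
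the terms $T-C$, then the step does not change the restriction of $F$
by $\rho$. Therefore, except with probability
$u(2|\Omega|+1)^{u}q^{-k/32}$, we may replace $F$ by the final family.
In this family $W(C)<1$ for every $C$.

Say that a sequence $T_{1},\ldots,T_{g}$ of members of the final family
is \emph{bad} if $\rho$ makes none of their literals false, and each
$T_{j}$ has more than $u/2$ starred variables that do not occur in
earlier members. Take $g=\lceil t/u\rceil$, so that $t\leq gu\leq k$.
For a fixed sequence, let $O_{j}$ consist of the literals of $T_{j}$
whose variables occur earlier, and let $T_{j}'=T_{j}-O_{j}$. The
probability that each literal in $T'_{j}$ is true or starred, with more
than $u/2$ of them starred, is at most
\[
\sum_{\substack{V\subseteq T_{j}'\\ |V|>u/2}}
q^{-2|V|-\pos(T_{j}'-V)}
\leq 2^{u}q^{-u/2-\pos(T_{j}')}
\leq 2^{u}q^{-u/4}\omega(T_{j}').
\]
These $g$ events are independent, as they concern disjoint sets of at
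most $k$ variables in all. Given the earlier members, there are at most
$(3k)^{u}$ choices for $O_{j}$. For each, the sum of $\omega(T_{j}')$
over members $T_{j}\supsetneq O_{j}$ is $W(O_{j})<1$. Hence the
probability that there is a bad sequence of length $g$ is at most
\[
(6kq^{-1/4})^{gu}\leq q^{-t/8}.
\]
Assume that there is none. Take a longest bad sequence, and let $R$ be
the set of its starred variables. Then $|R|\leq(g-1)u<t$, and every
member with no false literal has at most $u/2$ starred variables
outside $R$.
\end{proof}

We now iterate. Let $h_{1},h_{1}',\ldots,h_{N},h_{N}'$ be independent
random functions from $\Omega$ to $\GF(q)$, each $k$-wise independent.
We call such a list an \emph{$(N,k)$-system} on $\Omega$. Put
$\Omega_{0}=\Omega$, and for $1\leq j\leq N$ put
\[
\Omega_{j}=\{x\in\Omega_{j-1}:h_{j}(x)=h_{j}'(x)=0\},\qquad
Z_{j}=\{x\in\Omega_{j-1}:h_{j}(x)=1\}.
\]
The \emph{pattern} of the system is the random set
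$Z=Z_{1}\cup\cdots\cup Z_{N}$.

\begin{proposition}\label{insensitive}
Let $m=\lfloor\log k\rfloor+1$, and let $N=Dm$ for a positive integer
$D$. Let $\Omega\subseteq\cube$ have at least $q^{2N+1}$ elements, and
assume that
\[
t=\left\lfloor\frac{kb}{256\,m\ell}\right\rfloor
\]
is positive. Let $C$ be a circuit on the variables $\Omega$, with depth
at most $D$ and at most $\frac{1}{2}q^{t/25}$ gates. For any
$(N,k)$-system on $\Omega$, there is an outcome, with pattern $Z$, and
a set $Y\subseteq\Omega-Z$ of size at least $q/4$, such that
$C(Z\cup Y')=C(Z)$ for all $Y'\subseteq Y$.
\end{proposition}

\begin{proof}
In round $j$ we apply the restriction given by $h_{j}$ and $h_{j}'$ to
the variables in $\Omega_{j-1}$. After all $N$ rounds, the variables in
$Z$ have been set to $1$, those in $\Omega_{N}$ are starred, and the
others are $0$.

Put $w=mt$. As $\ell\geq b$, we have $w\leq k/256$, so
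Lemma~\ref{halving} applies whenever $1\leq u\leq w$. Moreover,
$u(2|\Omega|+1)^{u}\leq 2^{4\ell w}\leq q^{k/64}$. Thus each application
fails with probability at most $2q^{-t/8}$, conditional on the earlier
rounds.

The \emph{height} of a node is the greatest number of gates on a path
ending at it. We claim that if no application fails, then after $im$
rounds each node of height at most $i$ is computed by a decision tree
of depth at most $w$. This is clear when $i=0$, and further
restrictions do not increase the depth of a tree. Consider a gate of
height $i\geq 1$. After $(i-1)m$ rounds, either it or its negation is
computed by a DNF of width $w$. After $j$ more rounds, we can compute
this function by a decision tree of depth at most $jt$ whose leaves
carry DNFs of width $\lfloor w/2^{j}\rfloor$. Indeed, to pass from $j$
to $j+1$, we apply Lemma~\ref{halving} at each non-constant leaf and
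query the variables in the resulting set $R$. Since $w<2^{m}$, the
leaves are constant when $j=m$. This proves the claim.

Each gate requires at most $m2^{w}$ applications. As $b\geq 25m$, we
have $2m2^{w}\leq 2^{2mt}\leq q^{2t/25}$. So the probability of any
failure is at most
$\frac{1}{2}q^{t/25}q^{2t/25}q^{-t/8}\leq\frac{1}{2}$. The events
$x\in\Omega_{N}$ are pairwise independent, and
$\Ex|\Omega_{N}|=q^{-2N}|\Omega|\geq q$. By Chebyshev's inequality,
$|\Omega_{N}|<q/2$ with probability at most $4/q$.

Thus there is an outcome in which $|\Omega_{N}|\geq q/2$ and the
restricted circuit is computed by a decision tree of depth at most
$w\leq q/4$. Follow the branch on which every answer is $0$, and let
$Y$ be the set of variables in $\Omega_{N}$ that it does not query.
\end{proof}

\section{Hash functions}
\label{hashing}

In this section we construct systems whose patterns are zero sets of
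small programs. We continue to write $b=\log q$.

\subsection{Positive characteristic}
Here the hash functions will be quadratic forms in a list of functions
that a program can compute. We start by choosing their domain. A subset
of $\cube$ is \emph{separated} if any two of its points differ in at
least $\ell/16$ coordinates.

\begin{proposition}\label{code}
Let $q\geq 8$ be a prime power, let $e$ be a positive integer, and let
$\ell=\lceil 2eb\rceil$. There is a system of affine equations over
$\GF(q)$ whose solutions in $\cube$ form a separated set of size at
least $q^{e}$.
\end{proposition}

\begin{proof}
The number of vectors $z\in\{0,\pm1\}^{\ell}$ with at most $\ell/16$
non-zero entries is at most
$32^{\ell/16}(1+2/32)^{\ell}<2^{2\ell/5}<q^{e}$. If $H$ is a uniformly
random $e\times\ell$ matrix over $\GF(q)$, then $Hz=0$ with probability
$q^{-e}$ for each non-zero $z$. So we can choose $H$ such that no
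non-zero $z$ of this kind is in its kernel. Every fibre of $H$ on
$\cube$ is then separated, and the largest has size at least
$2^{\ell}/q^{e}\geq q^{e}$.
\end{proof}

A map $\varphi$ from $\cube$ to column vectors over $\GF(q)$ is
\emph{triangular} if its first coordinate is the constant $1$, and each
later coordinate is $x_{i}$ times a fixed linear combination of earlier
coordinates, for some $i\in[\ell]$. We call $i$ the label of that
coordinate. An \emph{extension} of $\varphi$ appends $\ell$ coordinates
$x_{i}\,v_{i}^{\mathsf T}\varphi(x)$, one for each $i\in[\ell]$, where
the $v_{i}$ are fixed vectors.

Let $\Omega\subseteq\cube$ be separated, where $\ell\geq b$, and let
$\psi$ be another map from $\cube$ to column vectors over $\GF(q)$. For
$\lambda:\Omega\to\GF(q)$, let $|\lambda|$ be the size of its support,
and put
\[
\Lambda(\varphi,\lambda)=\sum_{x\in\Omega}\lambda(x)\,
\varphi(x)\psi(x)^{\mathsf T}.
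\]
Extending $\varphi$ adds rows to this matrix, so it cannot lower the
rank. Put $\alpha=1/128$.

\begin{lemma}\label{extend}
Let $J\geq 1$ be real, and let $1\leq\gamma'\leq\gamma\leq\ell/64$ be
integers with $(\gamma-\gamma'+1)b\geq 200J$. Assume that
$\rk\Lambda(\varphi,\lambda)\geq\gamma$ whenever
$\alpha J\leq|\lambda|\leq J$. Then $\varphi$ has an extension
$\varphi'$ such that $\rk\Lambda(\varphi',\lambda)\geq\gamma'$ whenever
$\alpha J\leq|\lambda|\leq J/(1-\alpha)$.
\end{lemma}

\begin{proof}
Choose $v_{1},\ldots,v_{\ell}$ independently and uniformly at random.
We need only consider functions $\lambda$ whose support size, $j$,
satisfies $J<j\leq J/(1-\alpha)$. In particular $j\geq 2$. Let
$\lambda_{i}(x)=x_{i}\lambda(x)$ and $j_{i}=|\lambda_{i}|$. As $\Omega$
is separated,
\[
\sum_{i=1}^{\ell}j_{i}(j-j_{i})\geq\frac{\ell}{16}\binom{j}{2}
\geq\frac{\ell j^{2}}{64}.
\]
Call $i$ \emph{balanced} if $\alpha j\leq j_{i}\leq(1-\alpha)j$. The
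other indices contribute at most $\ell j^{2}/128$ to the sum, and each
balanced index contributes at most $j^{2}/4$. So at least $\ell/32$
indices are balanced.

The new row with label $i$ is
$v_{i}^{\mathsf T}\Lambda(\varphi,\lambda_{i})$. These rows are
independent random vectors. If $i$ is balanced, then
$\alpha J\leq j_{i}\leq J$, so its row is uniform on a space of
dimension at least $\gamma$. Suppose that the balanced rows have rank
less than $\gamma'$. Then some set of at most $\gamma'-1$ of them spans
the rest, of which there are at least $\ell/64$. There are at most
$2^{\ell}$ choices for the spanning set, so this has probability at
most
\[
2^{\ell}q^{-(\gamma-\gamma'+1)\ell/64}\leq 2^{\ell-200J\ell/64}.
\]
There are at most $(2^{\ell}q)^{J/(1-\alpha)}\leq 2^{2.02J\ell}$
functions $\lambda$ to consider. Since $1+2.02J<200J/64$, some choice
of the vectors $v_{i}$ works for all of them.
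\end{proof}

\begin{lemma}\label{features}
For each sufficiently large prime power $q$ there is an integer
$k=k(q)=\Theta(b^{2}/\log b)$ with the following property. If
$\ell\geq b$ and $\Omega\subseteq\cube$ is separated, then there is a
triangular map $\varphi$ such that the matrices
$\varphi(x)\varphi(x)^{\mathsf T}$ at any $k$ or fewer distinct points
of $\Omega$ are linearly independent. The map begins with
$(1,x_{1},\ldots,x_{\ell})$ and uses each label $O(\log b)$ times. All
implied constants are absolute.
\end{lemma}

\begin{proof}
Put
\[
g=\lceil 256\ln b\rceil,\quad j_{0}=\lfloor b/200\rfloor,\quad
\gamma_{0}=\lceil\alpha j_{0}\rceil,\quad
k=\lfloor b\gamma_{0}/(200g)\rfloor.
\]
Then $(1-\alpha)^{-g}\geq b^{2}\geq k$.

First take $\psi=1$ and $\varphi=(1,x_{1},\ldots,x_{\ell})^{\mathsf T}$.
The hypothesis of Lemma~\ref{extend} holds with $J=\gamma=1$. Apply
that lemma repeatedly with $\gamma=\gamma'=1$, dividing $J$ by
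$1-\alpha$ each time, until $J\geq j_{0}$. After at most $g$ extensions
we have a triangular map, $\varphi_{0}$, whose values at any $j_{0}$ or
fewer distinct points of $\Omega$ are linearly independent.

Now start again with $\psi=\varphi=\varphi_{0}$. If
$|\lambda|\leq j_{0}$, then $\Lambda(\varphi_{0},\lambda)$ has rank
$|\lambda|$. So the hypothesis of Lemma~\ref{extend} holds with
$J=j_{0}$ and $\gamma=\gamma_{0}\leq\ell/64$. Let
$\Delta=\lceil\gamma_{0}/g\rceil-1$, so that $g\Delta<\gamma_{0}$ and
$(\Delta+1)b\geq 200k$. Keeping $\psi$ fixed, apply the lemma
repeatedly with $\gamma'=\gamma-\Delta$ until $J\geq k$. This takes at
most $g$ steps, so $\gamma'$ stays positive. The final map $\varphi$
satisfies $\Lambda(\varphi,\lambda)\neq 0$ whenever
$1\leq|\lambda|\leq k$. As $\varphi(x)\psi(x)^{\mathsf T}$ is a
submatrix of $\varphi(x)\varphi(x)^{\mathsf T}$, the result follows.
\end{proof}

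\begin{proposition}\label{cubic}
Let $q$ be a sufficiently large prime power, and let $\bK$ be an
infinite field containing $\GF(q)$. Let $N$ be a positive integer, and
put $\ell=\lceil(4N+2)b\rceil$. There is an $(N,k(q))$-system on a set
$\Omega\subseteq\cube$, with $|\Omega|\geq q^{2N+1}$, whose pattern is
always the zero set of a program over $\bK$ with load $O(N\log b)$.
\end{proposition}

\begin{proof}
Take $\Omega$ from Proposition~\ref{code}, with $e=2N+1$, and take
$\varphi$ from Lemma~\ref{features}. For a square matrix $A$ over
$\bK$, let $Q_{A}(x)=\varphi(x)^{\mathsf T}A\varphi(x)$. If $A$ is
uniformly random over $\GF(q)$, then $Q_{A}$ is $k(q)$-wise independent
on $\Omega$. Our system consists of $2N$ independent functions of this
kind.

Every $Q_{A}$ is the value of a program with load $O(\log b)$. To see
this, make a vertex for each coordinate of $\varphi$, with the same
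label, the constant coordinate being the source. Use the coefficients
in the definition of $\varphi$ as the weights of arcs from earlier
coordinates to later ones. The total weight of the paths from the
source to the $a$th vertex is then $\varphi_{a}(x)$. Take a second copy
with all arcs reversed, and make its constant coordinate the sink. Join
vertex $a$ of the first copy to vertex $a'$ of the second by an arc of
weight $A_{aa'}$.

Fix an outcome of the system. Every affine function of $x$ has the form
$Q_{A}$, because $\varphi$ begins with $(1,x_{1},\ldots,x_{\ell})$. So
each $Z_{j}$ is the set of common zeros in $\cube$ of finitely many
functions $Q_{A}$. As $\bK$ is infinite, some linear combination of
these functions over $\bK$ is non-zero at every point of $\cube-Z_{j}$.
Thus $Z_{j}$ is the zero set of a single function $Q_{A_{j}}$, and the
pattern is the zero set of $Q_{A_{1}}\cdots Q_{A_{N}}$.
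\end{proof}

\subsection{Arbitrary fields}
When large finite subfields are not available we use table lookups
instead, following Siegel \cite{Sie04}. We need the following expander.

\begin{theorem}[Guruswami, Umans, and Vadhan
{\cite[Theorem~3.3]{GUV09}}]\label{expander}
Let $\pi$ be an irreducible polynomial of degree $\ell$ over $\GF(s)$,
and let $h$ and $a$ be positive integers. For $y\in\GF(s)$, and a
polynomial $\xi$ over $\GF(s)$ of degree less than $\ell$, put
\[
\Gamma_{y}(\xi)=\bigl((\xi^{h^{i}}\bmod\pi)(y)\bigr)_{0\leq i<a}
\in\GF(s)^{a}.
\]
Then every set $X$ of at most $h^{a}$ such polynomials satisfies
\[
\sum_{y}|\Gamma_{y}(X)|\geq(s-(\ell-1)(h-1)a)|X|.
\]
\end{theorem}

\begin{proposition}\label{quadratic}
Let $k$ tend to infinity. Put $b=\lceil 50\log k\rceil$ and $q=2^{b}$.
Let $N=O(\log k)$ be a positive integer, and put $\ell=(2N+1)b$. There
is an $(N,k)$-system on $\cube$ whose pattern is always, over every
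field, the zero set of a program with at most $k^{1/2+o(1)}$ vertices.
\end{proposition}

\begin{proof}
Let $a=\lceil\sqrt{\log k}\,\rceil$ and $h=2^{a}$, and let $s$ be the
least power of two greater than $2\ell ha$. Then $h^{a}\geq k$, while
$s=k^{o(1)}$ and $s^{a}=k^{1+o(1)}$. Identify $\cube$ with the
polynomials of degree less than $\ell$ over $\GF(2)$. As $s$ and $h$
are powers of two, each $\Gamma_{y}$ is $\GF(2)$-linear. Choose
independent uniformly random tables $A_{y}:\GF(s)^{a}\to\{0,1\}$, and
define
\[
\theta(x)=\sum_{y\in\GF(s)}A_{y}(\Gamma_{y}(x))\bmod 2.
\]
Let $X\subseteq\cube$, where $1\leq|X|\leq k$. By
Theorem~\ref{expander}, we have $|\Gamma_{y}(X)|>|X|/2$ for some $y$.
So some entry of $A_{y}$ is consulted by exactly one point of $X$, and
the sum of $\theta$ over $X$ is uniform modulo two. It follows that the
values of $\theta$ at any $k$ points are independent uniform bits. We
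identify $\GF(q)$ with $\{0,1\}^{b}$, and form our system from $2Nb$
independent copies of $\theta$.

Next we compute one lookup, $A_{y}(\Gamma_{y}(x))$, by a program. Split
$\Gamma_{y}$ into two linear maps, $\Gamma'$ and $\Gamma''$, whose
codomains have size $O(s^{a/2})$. For each $\sigma$ in the codomain of
$\Gamma'$, make vertices $(i,\sigma)$ with label $0$, for
$0\leq i\leq\ell$, and vertices $(i,\sigma)^{*}$ with label $i$, for
$1\leq i\leq\ell$. Add arcs of weight $1$ from $(i-1,\sigma)$ to both
$(i,\sigma)$ and $(i,\sigma)^{*}$. From $(i,\sigma)^{*}$, add an arc of
weight $-1$ to $(i,\sigma)$, and an arc of weight $1$ to
$(i,\sigma+\Gamma'(e_{i}))$, where $e_{i}$ is the $i$th unit vector.
The paths from $(0,\sigma)$ to $(\ell,\tau)$ have total weight $1$ if
$\tau=\sigma+\Gamma'(x)$, and otherwise have total weight $0$. Build a
second digraph in the same way from $\Gamma''$. Join $(\ell,\sigma)$ in
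the first to $(0,\tau)$ in the second by an arc of weight
$A_{y}(\sigma,\tau)$. With source $(0,0)$ in the first digraph and sink
$(\ell,0)$ in the second, this program computes the lookup over every
field. It has $O(\ell s^{a/2})=k^{1/2+o(1)}$ vertices.

The parity of $s$ bits has a formula with $O(s^{2})$ leaves that uses
only conjunction and negation. Hence the statement that $x$ is not in
the pattern has such a formula with $O(N^{2}bs^{2})=k^{o(1)}$ leaves,
each of which is a lookup. Replacing conjunction by product, and
negation by $P\mapsto 1-P$, gives the required program.
\end{proof}

\section{Proof of the main theorems}

We prove a stronger statement than we need: a small circuit cannot even
separate $M(\cF)$ from the matroids that are representable over no
field.

\begin{theorem}\label{separation}
Let $C$ be a rank circuit on $[n]$, with depth at most $d$ and size
$S$, that accepts every member of $M(\cF)$ on $[n]$. In each of the
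following cases, $C$ also accepts a matroid that is not representable
over any field.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cF$ and $p$ are as in Theorem~\textup{\ref{main}}, $n$ is
sufficiently large in terms of $p$, $1\leq d\leq n^{1/4}$, and
$\log S\leq\kappa n^{3}/(d^{7}\log^{12}n)$, where $\kappa>0$ is an
absolute constant.
\item $\cF$ is as in Theorem~\textup{\ref{general}},
$0<\varepsilon<1$, $n$ is sufficiently large in terms of $d$ and
$\varepsilon$, and $\log S\leq n^{2-\varepsilon}$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case we choose $k$, $q$, $\ell$, and $c$. We then put
$b=\log q$, $m=\lfloor\log k\rfloor+1$, $N=(d+1)m$, and
$t=\lfloor kb/(256m\ell)\rfloor$. We will have $q\geq k^{50}$, and an
$(N,k)$-system on a set $\Omega\subseteq\cube$ of size at least
$q^{2N+1}$, such that
\begin{enumerate}[label=(\alph*)]
\item $10c(\ell+1)\leq n$, and $M_{Z}\in M(\cF)$ for every possible
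pattern $Z$,
\item $t\geq 1$ and $S\leq\frac{1}{2}q^{t/25}$, and
\item $q>n^{3}$.
\end{enumerate}

Let us first see that this is enough. Apply
Proposition~\ref{insensitive}, with $D=d+1$, to the circuit given by
Proposition~\ref{pullback}. We obtain a pattern $Z$, and a disjoint set
$Y$ of size at least $q/4$, such that $C$ gives the same answer on all
the matroids $M_{Z\cup Y'}$ with $Y'\subseteq Y$. By (a) it accepts
$M_{Z}$, so it accepts all of them. They are distinct, and by (c) there
are more than $2^{n^{3}/4}$ of them. Theorem~\ref{nelson} shows that
one of them is not representable.

\medskip\noindent\textbf{Case (i).}
Let $\bK$ be the algebraic closure of $\GF(p)$. A $\bK$-representable
matroid is representable over a finite subfield of $\bK$, so it belongs
to $M(\cF)$. For a large power $q$ of $p$, take $k=k(q)$, and use the
system from Proposition~\ref{cubic}. Then $q\geq k^{50}$, and
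\[
m=\Theta(\log b),\quad N=\Theta(d\log b),\quad
\ell=\Theta(db\log b).
\]
The load is bounded by some $c=O(d\log^{2}b)$. Hence there is an
absolute constant $K\geq 1$ such that
$10c(\ell+1)\leq Kd^{2}b\log^{3}b$. Let $q$ be the largest power of $p$
for which
\[
b\leq\frac{n}{Kd^{2}\log^{3}n}.
\]
As $d\leq n^{1/4}$ and $n$ is large, $b$ is at least half this bound,
and $n^{1/3}\leq b\leq n$. Now (c) is clear, and (a) follows from
Proposition~\ref{representable}. Moreover,
$t=\Theta(b^{2}/(d\log^{3}b))$, which tends to infinity. Therefore
\[
\log\bigl(\tfrac{1}{2}q^{t/25}\bigr)
=\Theta\left(\frac{b^{3}}{d\log^{3}b}\right)
=\Theta\left(\frac{n^{3}}{d^{7}\log^{12}n}\right),
\]
with absolute implied constants. This gives (b) when $\kappa$ is small
enough.

\medskip\noindent\textbf{Case (ii).}
Take $k=\lfloor n^{2-\varepsilon/2}\rfloor$, and use the values of $q$
and $\ell$, and the system, from Proposition~\ref{quadratic}. Then
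$\ell=O(\log^{2}k)$, and we may take $c=k^{1/2+o(1)}$. So
$10c(\ell+1)=n^{1-\varepsilon/4+o(1)}\leq n$. Since $\cF$ contains a
field large enough for Proposition~\ref{representable}, condition (a)
holds. We have $t=k^{1-o(1)}$, which gives (b), and $q\geq k^{50}$,
which gives (c).
\end{proof}

\begin{proof}[Proofs of Theorems~\textup{\ref{main}},
\textup{\ref{general}}, and \textup{\ref{circuits}}]
The positive statements are contained in Proposition~\ref{axiom}. The
lower bound in Theorem~\ref{circuits} follows from
Theorem~\ref{separation}(i). Suppose that a sentence of $\SOL[\beta]$
axiomatizes $M(\cF)$. By Proposition~\ref{translate}, membership is
decided by rank circuits of bounded depth and size $S$, where
$\log S=O(n+\beta(n)\log n)$. Under the hypotheses of
Theorem~\ref{main}(i), we have $\log S=O(n^{3}/\log^{13}n)$, and this
contradicts Theorem~\ref{separation}(i) for large $n$. Under those of
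Theorem~\ref{general}, we may assume $\varepsilon<1$. Then
$\log S\leq n^{2-\varepsilon/2}$ for large $n$, and this contradicts
Theorem~\ref{separation}(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{growing}}]
Suppose that the sentence has at most $n^{1/9}$ symbols. Apply
Proposition~\ref{translate} with $V=2^{n^{2}}$. The resulting circuit
has depth $O(n^{1/9})$, and the logarithm of its size is $O(n^{19/9})$.
Theorem~\ref{circuits} says that this logarithm is at least a constant
multiple of $n^{20/9}/\log^{12}n$, a contradiction.
\end{proof}

\begin{remark}
To refute a fixed sentence we need only arbitrarily large values of
$n$. In Case~(i) we may therefore choose $q$ first, and let $n$ be the
least integer greater than $b$ with $b\leq n/(Kd^{2}\log^{3}n)$. Thus
Theorem~\ref{main} also holds if, for infinitely many prime powers $q$,
some infinite member of $\cF$ contains $\GF(q)$. For example, it holds
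for every infinite algebraic extension of a finite field.
\end{remark}

\begin{remark}
Rota's conjecture, a proof of which was announced in \cite{GGW14},
implies that representability over each finite field is finitely
axiomatizable in MSOL \cite{MNW14}. Assuming it, Theorem~\ref{general}
shows that $M(\cF)$ is finitely axiomatizable in MSOL precisely when
$\cF$ consists, up to isomorphism, of finitely many finite fields.
\end{remark}

Two gaps remain. We have not removed the logarithmic factors from
Theorems~\ref{main} and \ref{circuits}. Moreover, the exponent three
depends on storing $b$ bits in each entry of a matrix over a large
finite subfield. In characteristic zero we have shown only that the
critical exponent lies between two and three.

\begin{question}
Let $\bK$ be $\mathbb{Q}$, $\mathbb{R}$, or $\mathbb{C}$. What is the
infimum of the numbers $\theta$ for which $\bK$-representability is
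finitely axiomatizable in $\SOL[n^{\theta}]$?
\end{question}

\end{document}
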